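\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amssymb}
\title{The spaces of retractions of manifolds of dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{abstract}
Let $\cR(M)$ be the space of retractions of a compact manifold $M$, with the compact-open topology. It is known to be an ANR when $M$ is a surface or a Hilbert cube manifold. We prove that in every finite dimension $n\ge3$ it is not even locally connected. In particular, the space of retractions of the $n$-cube is not an ANR and is not homeomorphic to Hilbert space. If $M$ is connected, local connectedness fails in every open set that contains a retraction other than the identity. We also treat the subspaces of Lipschitz and PL retractions.
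\end{abstract}

\maketitle

\section{Introduction}

One aim of infinite-dimensional topology is to recognize spaces of maps as manifolds modeled on $s=\R^\infty\cong\ell_2$ or on its standard subspaces $\Sigma$ and $\sigma$. For homeomorphism groups of surfaces this is carried out in \cite{Ya} and the works cited there. Here we take up the question for spaces of retractions, and we find that the answer changes in dimension three.

For a compact metrizable space $M$, let $\cR(M)$ be the space of maps $r:M\to M$ with $r\circ r=r$, with the compact-open topology. If $M$ is a Euclidean polyhedron, $\cR^{\rm LIP}(M)$ and $\cR^{\rm PL}(M)$ are the subspaces of Lipschitz and of PL retractions.

The study of $\cR(M)$ goes back to Borsuk \cite{Bo}. When $M$ is a compact Hilbert cube manifold, Chapman \cite{Ch} proved that $\cR(M)$ is an ANR, and Sakai \cite{Sa} went on to study it as an $s$-manifold. In finite dimensions, Basmanov and Savchenko \cite{BS} showed that $\cR([0,1])\cong s$, and Cauty \cite{Ca} proved the ANR property for surfaces; see also \cite{Box, NSW}. This left the problem whether $\cR(M)$ is an ANR for manifolds of dimension $n\ge 3$ (cf.\ the problems on spaces of maps in \cite{We}). To our knowledge it was undecided even for the cube. The answer is negative for every such manifold.

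\begin{theorem}
If $M$ is a compact $n$-manifold, with or without boundary, and $n\ge3$, then $\cR(M)$ is not locally connected. Hence it is neither an ANR nor an $s$-manifold.
\end{theorem}

The failure occurs everywhere, except possibly at the identity, which is an isolated point when $M$ is closed.

\begin{theorem}
Let $M$ be a compact connected $n$-manifold, $n\ge3$. Every $r\in\cR(M)\setminus\{id\}$ is a limit of points at which $\cR(M)$ is not locally path connected. No open subset of $\cR(M)$ that contains such an $r$ is locally connected.
\end{theorem}

It does not help to pass to more regular retractions.

\begin{theorem}
If $M$ is a compact Euclidean polyhedron with $\dim M\ge3$, then no space $\cR'$ with $\cR^{\rm PL}(M)\subset\cR'\subset\cR(M)$ is locally path connected. In particular, no member of the triple $(\cR(M),\cR^{\rm LIP}(M),\cR^{\rm PL}(M))$ is an ANR.
\end{theorem}

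Our construction resembles the stability argument of \cite[\S4.2]{Ya}, which develops one of Sakai and Wong \cite{SW}. That argument consists of two operations. A model deformation is inserted into a small ball, and an invariant, there Morse's $\mu$-length, recovers the parameter of the deformation from the resulting map. Continuous parameters produce a factor $s$. We work with a parameter that cannot vary continuously. We insert a small tree which has a chain of tiny clasps along one edge, and we detect the chain by twisted homology over the $2$-adic numbers.

Such chains come from Bing's sling \cite{Bi}. Melikhov and Repov\v s \cite{MR} and Melikhov \cite{Me} obtained obstructions to non-ambient isotopy of knots and links of this kind. Those results do not apply here, for two reasons. A retract of a cube is contractible, so there is no closed curve in it for the chain to follow. Also, along a path of retractions the image may change its topological type and its dimension. Our coefficient system is obtained by bending, as in \cite{JM}. Lifting a chain contraction from the reduction modulo a prime is a familiar device in link concordance (cf.\ \cite{Le}), and contractions with small supports are standard in controlled topology. We combine the two by means of $2$-adic norms that vary along the edge.

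The sections are arranged as follows. Section 2 describes the model and derives the three theorems from Proposition 2.1. Section 3 constructs the chains of clasps. Section 4 studies the homology of the complement along a path of retractions, and Section 5 proves Proposition 2.1. Maps are continuous, and homology is singular homology. We write $\K=\mathbb Q_2$, with its absolute value normalized by $|2|=1/2$.

\section{Standard retractions}

\subsection{Basic facts and the model polyhedron} \mbox{}

We use three classical facts (see \cite{vM} for the first two).
\begin{enumerate}
\item[(F1)] Sufficiently close maps into a compact ANR are joined by a homotopy with arbitrarily small tracks.
\item[(F2)] Let $f$ be a map from a compactum $M$ to a compact ANR, and let $B\subset M$ be closed. A homotopy of $f|_B$ with tracks of diameter $<\e$ extends to a homotopy of $f$ with tracks of diameter $<\e$.
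\item[(F3)] A locally connected, completely metrizable space is locally path connected.
\end{enumerate}

Let $H\subset\R^3$ be the union of the following sets, in the coordinates $(y_1,y_2,y_3)$:
\begin{itemize}
\item the \emph{bar} $[-1,1]\times\{0\}\times\{0\}$;
\item the four \emph{legs} $\{\pm1\}\times\{0\}\times[0,2]$ and $\{\pm1\}\times\{0\}\times[-2,0]$;
\item four \emph{rods}, namely the components of
\[ \{\,\bigl||y_1|-1\bigr|\le1/3,\ \ |y_2|\le1/3,\ \ 2\le|y_3|\le12\,\}, \]
with one of the two lower rods prolonged down to $y_3=-13$.
\end{itemize}
Thus $H$ is a letter H with four thick ends. For $n\ge3$ define
\[ q:\R^n=\R^2\times\R^{n-2}\to\R^3,\qquad q(y_1,y_2,v)=(y_1,y_2,\|v\|_\infty-13). \]
This map is PL and $1$-Lipschitz. Over $\{y_3>-13\}$ it is a trivial bundle whose fiber $S$ is an $(n-3)$-sphere. Put
\[ G=q^{-1}(H),\qquad Q_j=(-j,j)^3,\qquad U_j=q^{-1}(Q_j). \]
A strong deformation retraction of $H$ onto the square $H\cap\{y_3=-13\}$ lifts to $G$. So $G$ is a contractible compact polyhedron, and hence an AR.

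Let $M$ be a compact ANR, one of whose open subsets is identified with $\R^n$, $n\ge3$. We call $r\in\cR(M)$ \emph{standard} if $r(M)\cap U_{12}=G\cap U_{12}$.

In Section 3 we construct PL embeddings $f_k:H\to\R^3$, for large $k$, which are the identity on the rods and converge uniformly to the inclusion. Let $r$ be standard and $A=r(M)$. Define an embedding $\bar f_k:A\to M$ as $f_k\times id_S$ over the bar and the legs, and as the identity elsewhere. Put $A_k=\bar f_k(A)$.

\begin{proposition}
If $r$ is standard, then it has a neighborhood $\mathcal U$ in $\cR(M)$ such that, for all large $k$, no path in $\mathcal U$ joins $r$ to a retraction with image $A_k$.
\end{proposition}

\subsection{Proof of Theorems 1.1--1.3} \mbox{}

\begin{lemma}
If $r$ is standard, then there are retractions $r_k$ onto $A_k$ with $r_k\to r$.
\end{lemma}

\begin{proof}
The maps $r|_{A_k}$ and $\bar f_k^{-1}$ send $A_k$ into the ANR $A$. The distance between them is $\sup_{a\in A}d(r\bar f_k(a),r(a))$, which tends to $0$. By (F1) and (F2), $\bar f_k^{-1}$ extends to a map $g_k:M\to A$ with $g_k\to r$. Take $r_k=\bar f_kg_k$.
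\end{proof}

\begin{lemma}
Let $M$ be a compact connected $n$-manifold, $n\ge3$. Every retraction $r\ne id$ is a limit of retractions, each of which is standard with respect to some chart.
\end{lemma}

\begin{proof}
Let $a_0$ be a frontier point of $A=r(M)$, and let $O$ be a small connected open neighborhood of $a_0$. Choose a closed coordinate ball $B$ in $(O\cap{\rm Int}\,M)\setminus A$. Choose an arc in $O$ which meets $B$ only in its first point and $A$ only in its last point $a$. Prolong it by a radius to the center of $B$. Identify ${\rm Int}\,B$ with $\R^n$ so that this radius becomes a ray in $\R^2\times\{0\}$ which meets $G$ only in its initial point. The ray misses $U_{12}$.

The union $P$ of $G$ and the prolonged arc is an AR, and $P\cap A=\{a\}$. So $A'=A\cup P$ is an ANR. Let $c_t$ be a strong deformation retraction of $P$ to $a$. Running $r\circ c_t$ and then $c_{1-t}$ on $P$, and keeping $A$ fixed, we get a homotopy in $A'$ from $r|_{A'}$ to the identity. Its nonconstant tracks lie in $O\cup r(O)$, which is small because $r(a_0)=a_0$. By (F2) there is a retraction onto $A'$ close to $r$, and it is standard.
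\end{proof}

By Proposition 2.1 and Lemma 2.1, $\cR(M)$ is not locally path connected at any standard retraction. Standard retractions exist in every chart, since $G$ is an AR. Moreover $\cR(M)$ is closed in the space of all self-maps, so its open subsets are completely metrizable. Theorems 1.1 and 1.2 now follow from (F3) and Lemma 2.2.

For Theorem 1.3, identify the interior of a top-dimensional simplex with $\R^n$ by a PL homeomorphism, and take $A=G$. Then $A$ and $A_k$ are subpolyhedra. By relative simplicial approximation, any retraction onto a subpolyhedron is a limit of PL retractions onto it. So $r$ and the $r_k$ can be chosen PL, and Proposition 2.1 applies. \qed

\section{Knotting of the model}

\subsection{Bent coefficient systems} \mbox{}

Let $X$ be an open subset of $\R^3$, $\R^n$ or $\R^n\times\R$. Write $X_L$, $X_R$ and $X_0$ for its parts where $y_1<1/2$, $y_1>-1/2$ and $|y_1|<1/2$, respectively. For $\beta\in H^1(X;\Z/2)$, let $\K_\beta$ be the rank one local system with holonomy $(-1)^\beta$.

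Suppose that $\beta,\beta'\in H^1(X;\Z/2)$ agree on $X_0$, and let $T\in GL_2(\K)$. Represent $\beta,\beta'$ by singular cocycles $b,b'$ which are equal on $X_0$. This can be done by extending a $0$-cochain from $X_0$ to $X$. For a singular $1$-simplex $\tau$ put $D(\tau)={\rm diag}((-1)^{b(\tau)},(-1)^{b'(\tau)})$, and
\[ g(\tau)=D(\tau)\ \text{ if $\tau$ lies in $X_L$},\qquad g(\tau)=TD(\tau)T^{-1}\ \text{ if $\tau$ lies in $X_R$}. \]
On $X_0$ both formulas give the same scalar $\pm1$. So $g$ defines a rank two local system $\cL_T$ on $X$. It consists of two copies of $\K_\beta\oplus\K_{\beta'}$, on $X_L$ and on $X_R$, glued along $X_0$ by $T$.

If each component of $X$ contains at most one component of $X_0$, then the isomorphism class of $\cL_T$ depends only on $\beta,\beta'$ and $T$. Indeed, the $0$-cochains which relate two choices of $(b,b')$ can then be taken equal on $X_0$.

\subsection{Construction of the embeddings} \mbox{}

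Let $V=(\R/2\Z)\times\R^2$, with the involution $\iota(t,\eta,\xi)=(-t,-\eta,\xi)$.

\begin{lemma}
There is a PL knot $J(t)=(t+\varphi(t),\eta(t),\xi(t))$ in $V$, where $\varphi,\eta$ are odd and $\xi$ is even, all of period $2$. There is also a rank one local system $\cM$ over $\K$ on $V\setminus J$, with holonomy $-1$ on a meridian of $J$, such that $H_1(V\setminus J;\cM)\ne0$.
\end{lemma}

\begin{proof}
Let $J\cup C\subset S^3$ be the two-bridge link of type $(14,5)$. Its components are unknotted. Its group is $\langle a,b\mid aw=wa\rangle$, where $a,b$ are meridians of $J,C$ and
\[ w=b\,a\,b^{-1}a^{-1}b^{-1}a\,b\,a\,b^{-1}a^{-1}b^{-1}a\,b . \]
The exponent of the $i$-th letter is $(-1)^{\lfloor5i/14\rfloor}$; see \cite[Ch.~12]{BZ}. The exponent sum of $b$ is $-1$, so the linking number is $\pm1$.

Every two-bridge link is strongly invertible \cite{Mo}: it is preserved by an orientation preserving PL involution of $S^3$ whose fixed circle meets each component in two points. An involution of a solid torus whose fixed set is a pair of arcs is PL conjugate to the standard one \cite{To}. Hence we may identify $S^3\setminus C$ with $V$ so that $J$ is invariant under $\iota$. Parametrize $J$ with degree one and with $J(-t)=\iota J(t)$. After an integer translation in the first coordinate, which commutes with $\iota$, it has the stated form.

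Consider the character $a\mapsto-1$, $b\mapsto y$. Under it the Fox derivative $\partial w/\partial b$ becomes
\[ 1+1-y^{-1}-y^{-1}-y^{-1}+y^{-2}+y^{-2}=2-3y^{-1}+2y^{-2}. \]
This vanishes at $y=(3+\sqrt{-7})/4$, which belongs to $\mathbb Q_2$ because $-7\equiv1\pmod 8$. For this $y$, the derivative of the relator $awa^{-1}w^{-1}$ with respect to $b$ is $-2\,\partial w/\partial b=0$. Its derivative with respect to $a$ then vanishes by Fox's fundamental formula. So the first homology with these coefficients has dimension one.
\end{proof}

Let $J_k$ be the preimage of $J$ under the covering $(t,\eta,\xi)\mapsto(kt,k\eta,k\xi)$ of $V$. It is the $\iota$-equivariant knot
\[ J_k(t)=\bigl(t+\varphi(kt)/k,\ \eta(kt)/k,\ \xi(kt)/k\bigr), \]
and it converges uniformly to $(t,0,0)$. Let $\cM_k$ be the pullback of $\cM$ to $V\setminus J_k$. Its meridian holonomy is $-1$, and $H_1(V\setminus J_k;\cM_k)\ne0$ by transfer.

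The quotient $V/\iota$ is a $3$-space. Write the quotient map as a PL map
\[ \pi:V\to\R^3,\qquad \pi(t,\eta,\xi)=(\pi_0(t,\eta),\xi). \]
We choose it to be branched over the lines $\{\pm1\}\times\{0\}\times\R$ and to map $[0,1]\times\{(0,0)\}$ homeomorphically onto the bar. (Topologically, $\pi_0$ is the complex cosine.) The arc $\pi J_k([0,1])$ joins the two lines and meets them only in its end points.

Define $f_k$ on the bar by $f_k(\pi(t,0,0))=\pi J_k(t)$. Extend it linearly over the legs, and by the identity over the rods. For large $k$ this is an embedding, and $f_k$ tends to the inclusion.

Put
\[ Y_k=Q_9\setminus f_k(H),\qquad W=\{y\in Q_9: {\rm dist}_\infty(y,H)>1/10\}. \]
By Alexander duality, $H_1(Y_k;\Z/2)$ is generated by the meridians of the four rods, with the single relation that their sum is zero. These meridians can be taken in $W$. Let $\beta_k$ be the class which is $1$ on the two upper meridians and $0$ on the two lower ones. Define $\beta_k'$ with upper and lower interchanged. Both classes are $1$ on a meridian of the knotted bar, so they agree on $(Y_k)_0$. This last set is connected.

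\begin{proposition}
For each large $k$ there are $T\in GL_2(\K)$ and a linear map $\Psi$ on $H_1(Y_k;\cL_T)$ which vanishes on all classes coming from $W$, but not on all classes coming from $Y_k\cap Q_4$.
\end{proposition}

\begin{proof}
The restriction $\pi:\widetilde Y=\pi^{-1}(Y_k)\to Y_k$ is an unbranched double cover. Its class is $\beta_k+\beta'_k$, as one sees on the four meridians. We first show that $\pi_*\cM_k\cong\cL_T$ for some $T$.

The preimage of $(Q_9)_L$ is the double cover of a box branched along a segment, so it is contractible. Hence the first homology of $\pi^{-1}((Y_k)_L)$ is generated by meridians of $J_k$ and of the branch locus. Both $\cM_k$ and $\pi^*\K_{\beta_k}$ have holonomy $-1$ on the former and $1$ on the latter. They are therefore isomorphic over $(Y_k)_L$, and there
\[ \pi_*\cM_k\cong\K_{\beta_k}\otimes(\K\oplus\K_{\beta_k+\beta_k'})=\K_{\beta_k}\oplus\K_{\beta'_k}. \]
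The same holds over $(Y_k)_R$. On the connected set $(Y_k)_0$ the two isomorphisms differ by an automorphism of $\K_{\beta_k}\otimes\K^2$. This is a constant matrix, which provides $T$.

Now let $\Psi$ be the composition
\[ H_1(Y_k;\cL_T)\cong H_1(\widetilde Y;\cM_k)\longrightarrow H_1(V\setminus J_k;\cM_k)\ne0 . \]
Fix a thin solid torus $V'=(\R/2\Z)\times(-\nu,\nu)^2$ whose image lies within $1/10$ of the bar. For large $k$ it contains $J_k$, and $V'\setminus J_k\subset V\setminus J_k$ is a homotopy equivalence. By general position, every loop in $V'\setminus J_k$ can be pushed off the branch locus. So $\Psi$ is already surjective on the classes coming from $Y_k\cap Q_4$.

On the other hand, $\pi^{-1}(W)\subset V\setminus V'$. The latter set is homotopy equivalent to a torus, on whose meridian the holonomy is $-1$. Its twisted homology is zero, so $\Psi$ vanishes on the classes coming from $W$.
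\end{proof}

\section{Homological property of paths of retractions}

Let $r$ be a standard retraction and $A=r(M)$. By Hausdorff's extension theorem we may choose the metric $d$ of $M$ to be Euclidean on $\overline U_{12}$. Fix $\e$ with
\[ 0<\e\le10^{-3},\qquad 2\e<d(\overline U_{11},M\setminus U_{12}). \]
The neighborhood $\mathcal U$ of Proposition 2.1 will be the open $\e$-ball about $r$.

In this section $r_u$, $u\in I=(-1,2)$, is a path in $\mathcal U$ which equals $r$ for $u\le0$ and is constant for $u\ge1$. Put
\[ X=\{(p,u)\in U_9\times I: r_u(p)\ne p\},\qquad X^b=X\cap\{u<b\}, \]
and let $X^-=X^0$ and $X^+=X\cap\{u>1\}$. For $O\subset U_9$, we write $X(O)$, $X^b(O)$, etc.\ for the parts lying over $O$.

Every fixed point of $r_u$ is within $\e$ of $A$. Hence $q^{-1}(W)\times I\subset X$.

\subsection{Local acyclicity and linking classes} \mbox{}

For $0\le b<c\le2$, call $(b,c)$ \emph{$\rho$-short} if $d(r_u,r_{u'})<\rho$ for all $u,u'\in[b,c)$. Every pair is $2\e$-short.

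\begin{lemma}
Let $(b,c)$ be $\rho$-short, with $\rho\le2\e$. Let $O\subset O'\subset U_9$ be concentric open balls whose radii differ by $\rho$. Then the following map is zero:
\[ H_*(X^c(O),X^b(O);\Z)\to H_*(X^c(O'),X^b(O');\Z). \]
\end{lemma}

\begin{proof}
Let $F=\{(p,u)\in M\times[b,c):r_u(p)=p\}$, and let $F_O$ be its part over $O$. This is a closed subset of the oriented $(n+1)$-manifold $N=O\times(-1,c)$. Excision, the vanishing of $H_*(N,O\times(-1,b))$, and duality \cite[Ch.~VIII, \S7]{Do} give
\begin{align*}
H_i(X^c(O),X^b(O))&\cong H_i(N\setminus F_O,\,O\times(-1,b))\\
&\cong H_{i+1}(N,N\setminus F_O)\cong\check H_c^{\,n-i}(F_O).
\end{align*}
Under these isomorphisms, the map in question is extension by zero from $F_O$ to $F_{O'}$.

Identify $[b,c)$ with $[0,\infty)$ and define
\[ \Phi:F\times[0,\infty)\to F,\qquad \Phi(p,u,t)=(r_{u+t}(p),u+t). \]
This map is proper, it is the identity for $t=0$, and it moves $p$ by less than $\rho$. So $\Phi^{-1}(F_O)$ is an open subset of $F_{O'}\times[0,\infty)$. Extension by zero therefore factors as
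\[ \check H_c^*(F_O)\xrightarrow{\Phi^*}\check H^*_c(\Phi^{-1}(F_O))\to\check H_c^*(F_{O'}\times[0,\infty))\to\check H_c^*(F_{O'}), \]
where the last map is restriction to $t=0$. The third group is zero.
\end{proof}

\begin{lemma}
There are classes $\beta,\beta'\in H^1(X;\Z/2)$ with the following properties.
\begin{enumerate}
\item[(i)] They agree on $X_0$.
\item[(ii)] They vanish on $X(B)$ for every ball $B\subset U_9\setminus\overline U_3$ of radius at most $1/50$.
\item[(iii)] On $q^{-1}(W)\times I$ they are the pullbacks of $\beta_k|_W$ and $\beta'_k|_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $p$ \emph{deep} if $q(p)$ is within $1/6$ of the axis of a rod and $5/2\le|y_3|\le10$ at $q(p)$. The closed $2\e$-ball about a deep point lies in $A$, so $r_u$ moves its points by less than $\e$. By Brouwer's theorem its center lies in the image of $r_u$. Thus every $r_u$ fixes every deep point.

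Let $\Gamma$ be the boundary of the rectangle $[-1,1]\times\{0\}\times[0,10]$. Define $E_u:q^{-1}(\Gamma)\to\R^n$ as the identity over the top side, and as $r_u$ over the other three sides. The two definitions agree over the upper corners, where the points are deep. Inside $U_9$ the image of $E_u$ consists of fixed points of $r_u$. So we have a Gauss map
\[ X\times q^{-1}(\Gamma)\to S^{n-1},\qquad (p,u,a)\mapsto\frac{p-E_u(a)}{|p-E_u(a)|}. \]
Here $q^{-1}(\Gamma)\cong\Gamma\times S$ is a closed $(n-2)$-manifold. For a loop $\gamma$ in $X$, let $\beta(\gamma)$ be the mod $2$ degree of the Gauss map on $\gamma\times q^{-1}(\Gamma)$. Define $\beta'$ in the same way from the mirror image $\Gamma'$ of $\Gamma$ in the plane $y_3=0$.

(i) In $\beta+\beta'$ the contributions of the bar cancel. What remains is the linking number with a moving cycle which misses $q^{-1}(\{|y_1|<1/2,\ |y_3|<9\})$. A loop in $X_0$ can be translated arbitrarily far in the $y_2$-direction without meeting this cycle. The Gauss map then fails to be surjective, so its degree is zero.

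(ii) If $B$ meets the image of some $E_u$, then all points of $B$ are deep and $X(B)$ is empty. Otherwise the Gauss map extends over $B\times I\times q^{-1}(\Gamma)$, and $B\times I$ is contractible. The same applies to $\Gamma'$.

(iii) It suffices to consider $u=0$, where $\beta$ is the linking number with $q^{-1}(\Gamma)$. This is $1$ on a meridian of an upper rod and $0$ on a meridian of a lower rod. When $n=4$ it is also $0$ on the fiber $S$, by translation in the $y_2$-direction. These loops generate the first homology of $q^{-1}(W)$. The class $\beta'$ is treated symmetrically.
\end{proof}

\subsection{Completed chains} \mbox{}

Fix $T\in GL_2(\K)$. Let $g$ and $\cL_T$ be obtained from $\beta,\beta'$ as in \S3.1. On $\K^2$ consider the norms
\[ N_0(e)=\max(|e_1|,|e_2|),\qquad N_1(e)=N_0(T^{-1}e). \]
Choose $\Lambda\ge1$ with $\Lambda^{-1}N_0\le N_1\le\Lambda N_0$, and interpolate by the ultrametric norms
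\[ N_t=\max(\Lambda^{-t}N_0,\ \Lambda^{t-1}N_1),\qquad 0\le t\le1. \]
To a point $x\in X$ we attach the norm $|\cdot|_x=N_t$, where $t$ is the point of $[0,1]$ nearest to $2y_1+1/2$. Thus $|\cdot|_x=N_0$ for $y_1\le-1/4$, and $|\cdot|_x=N_1$ for $y_1\ge1/4$. If the projections of two points to $\R^n$ are within $12\rho$, their norms differ by a factor of at most $\kappa(\rho)=\Lambda^{24\rho}$. Fix $\delta\in(0,\e]$ with
\[ \kappa(\delta)^{12}\le3/2 . \]

A singular simplex of $X$ is \emph{small} if it lies over an open ball of diameter $\delta$. Small chains compute singular homology of open subsets and of pairs of open subsets. We use small chains $\sum\tau\otimes e_\tau$ with $e_\tau\in\K^2$, normed by $\max_\tau|e_\tau|_{\tau(0)}$. Here $\tau(0)$ is the first vertex of $\tau$.

These chains carry the ordinary differential $\partial$ and the differential of $\cL_T$,
\[ \partial_T(\tau\otimes e)=d_0\tau\otimes g(\tau_{01})e+\sum_{j\ge1}(-1)^jd_j\tau\otimes e, \]
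where $\tau_{01}$ is the first edge. If $|y_1|\le1/4$ at $\tau(0)$, then $g(\tau_{01})=\pm1$. Otherwise $g(\tau_{01})$ is diagonal, with entries $\pm1$, in a basis in which $|\cdot|_{\tau(0)}$ is the maximum norm. Since $|2|=1/2$, we obtain
\begin{equation}
\|\partial\|,\ \|\partial_T\|\le\kappa(\delta),\qquad \|\partial_T-\partial\|\le\kappa(\delta)/2. \tag{4.1}
\end{equation}

Complete the chain groups in this norm, and write $\widehat H_*$ for the homology of the completion with respect to $\partial_T$. Relative chains have as a basis the small simplices not contained in the subspace. So the short exact sequences of pairs and triples split isometrically in each degree, and they remain exact after completion.

\begin{lemma}
Let $O\subset X$ be open. If $O_L$, $O_R$ and $O_0$ have the homotopy type of finite complexes, then $H_*(O;\cL_T)\to\widehat H_*(O)$ is an isomorphism.
\end{lemma}

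\begin{proof}
Every small simplex lies in $O_L$ or in $O_R$. Hence there are Mayer--Vietoris sequences for both theories, and it suffices to treat the three pieces.

On each piece, after a constant change of basis, the complex is $C\otimes\K$. Here $C$ is a complex of free abelian groups, the sum of two chain complexes twisted by signs, and the norm is equivalent to the $2$-adic maximum norm. The complex $C$ is chain homotopy equivalent to a finitely generated free complex. Integral maps have norm at most $1$, so the equivalence extends to the completions. Completion does not change a finitely generated complex tensored with $\K$.
\end{proof}

\subsection{The vanishing property} \mbox{}

Let $C_i(b,c;O)$ be the group of small chains of the pair $(X^c(O),X^b(O))$, and let $\widehat C_i(b,c;O)$ be its completion. Put $\Omega=U_8\setminus\overline U_{7/2}$.

\begin{lemma}
Let $(b,c)$ be $\rho$-short, where $\delta\le\rho\le2\e$. Let $(\partial',O)$ be either $(\partial,U_8)$ or $(\partial_T,\Omega)$. Then there are linear maps
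\[ h:C_i(b,c;O)\to C_{i+1}(b,c;U_9)\qquad(i\le2) \]
such that $\partial'h+h\partial'=id$ and $\|h\|\le\kappa(\rho)^5$, and such that $h(\tau\otimes e)$ lies over the $6\rho$-ball about the projection of $\tau(0)$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(\rho)$. Given an $i$-simplex $\tau$, let $B_t$ be the ball of radius $t$ about the projection of $\tau(0)$. By induction on $i$ we define $h(\tau\otimes e)$ over $B_{(2i+2)\rho}$, with $\|h\|\le\kappa^{2i+1}$ in degree $i$.

The chain $z=\tau\otimes e-h\partial'(\tau\otimes e)$ is a $\partial'$-cycle over $B_{(2i+1)\rho}$. It is linear in $e$, and $\|z\|\le\kappa^{2i}\|\tau\otimes e\|$.

In the second case, the cocycles used to define $g$ are coboundaries on $X(B_{6\rho})$, by Lemma 4.2(ii). So a pointwise change of basis by signs turns $\partial_T$ into $\partial$ over this ball. If the ball meets $\{|y_1|\le1/4\}$, the change can be taken scalar. If not, it is diagonal in a basis adapted to the norm. In either event it is isometric. Thus in both cases we may regard $z$ as a $\partial$-cycle.

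The integral relative $i$-cycles over $B_{(2i+1)\rho}$ form a free direct summand of the integral relative chains. By Lemma 4.1 they all bound over $B_{(2i+2)\rho}$. Hence there is an integral homomorphism $K$, from $i$-chains over the smaller ball to $(i+1)$-chains over the larger one, with $\partial K=id$ on cycles. After tensoring with $\K^2$ it has the same property, and $\|K\|\le\kappa$. Put $h(\tau\otimes e)=Kz$.
\end{proof}

The next lemma moves a cycle back into $U_4$. It prevents supports from spreading when the contraction is applied repeatedly, and it is the reason why $H$ has thick ends.

\begin{lemma}
Let $(b,c)$ be $\rho$-short, with $\delta\le\rho\le2\e$. Let $i\le2$ and $4\le j\le7$. Every $\partial_T$-cycle $z\in\widehat C_i(b,c;U_j)$ can be written as $z=z'+\partial_Tw$, where
\[ z'\in\widehat C_i(b,c;U_4),\quad w\in\widehat C_{i+1}(b,c;U_{j+1}),\quad \|z'\|,\|w\|\le\kappa(\rho)^6\|z\|. \]
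\end{lemma}

\begin{proof}
Take $h$ from the second case of Lemma 4.4, and extend it by zero to the simplices which do not lie over $\Omega$. Put $w=hz$ and
\[ z'=z-\partial_Tw=(id-\partial_Th-h\partial_T)z. \]
The operator in parentheses annihilates the simplices over $\Omega$. The projection of any other simplex of $z$ meets $\overline U_{7/2}$, so its image under the operator lies over $U_4$. The estimates follow from Lemma 4.4 and (4.1).
\end{proof}

\begin{proposition}
Let $i\le2$, and let $(j,j')$ be $(4,7)$ or $(7,8)$. For either choice of sign, the following map is zero:
\[ \widehat H_i(X(U_j),X^\pm(U_j))\to\widehat H_i(X(U_{j'}),X^\pm(U_{j'})). \]
\end{proposition}

\begin{proof}
(1) We first claim that if $(b,c)$ is $\delta$-short, then every $\partial_T$-cycle $z\in\widehat C_i(b,c;U_4)$ bounds in $\widehat C_*(b,c;U_6)$.

Write $\kappa=\kappa(\delta)$, and take $h$ from the first case of Lemma 4.4. Since $\partial_Tz=0$, we have
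\[ z_1:=z-\partial_Thz=(\partial-\partial_T)hz+h(\partial-\partial_T)z. \]
Both $hz$ and $z_1$ lie over $U_5$, and $\|z_1\|\le\frac12\kappa^6\|z\|$ by (4.1). Apply Lemma 4.5 to $z_1$. We obtain $z=z_2+\partial_Tw$, where $z_2$ is a cycle over $U_4$, the chain $w$ lies over $U_6$, and
\[ \|z_2\|\le\tfrac12\kappa^{12}\|z\|\le\tfrac34\|z\|,\qquad \|w\|\le\kappa^{12}\|z\|. \]
Repeat this with $z_2$, and so on. The chains $w$ form a convergent series, and the boundary of its sum is $z$.

(2) Choose $0=b_0<b_1<\dots<b_m=2$ so that each $(b_{l-1},b_l)$ is $\delta$-short. Let $z$ be a cycle in $\widehat C_i(0,b_l;U_4)$. By (1), it is homologous over $U_6$ to a cycle in $\widehat C_i(0,b_{l-1};U_6)$. If $l=1$, that cycle is zero. If $l>1$, apply Lemma 4.5 to the $2\e$-short pair $(0,b_{l-1})$. The cycle is then homologous over $U_7$ to one in $\widehat C_i(0,b_{l-1};U_4)$.

By descending induction from $l=m$, every cycle of $(X,X^-)$ over $U_4$ bounds over $U_7$. A cycle over $U_7$ is homologous over $U_8$ to a cycle over $U_4$, again by Lemma 4.5. This proves both assertions for $X^-$.

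(3) Once the coefficient system is fixed, the argument uses only the continuity of the path and the bound $d(r_u,r_{u'})<2\e$. Replacing $u$ by $1-u$ gives the assertions for $X^+$.
\end{proof}

\section{Proof of Proposition 2.1}

Let $k$ be large, and take $T$ and $\Psi$ from Proposition 3.1. Suppose that a path in $\mathcal U$ joins $r$ to a retraction with image $A_k$. We use the notation of Section 4 for this path and this $T$. Then
\[ X^-\cong(Q_9\setminus H)\times S\times(-1,0),\qquad X^+\cong Y_k\times S\times(1,2). \]

The group $H_1(X^+;\Z/2)$ is generated by loops in $q^{-1}(W)\times(1,2)$. By Lemma 4.2(iii), the restrictions of $\beta,\beta'$ to $X^+$ are therefore the pullbacks of $\beta_k,\beta'_k$. By \S3.1, $\cL_T|_{X^+}$ is the pullback of the system $\cL_T$ on $Y_k$.

Compose $\Psi$ with the projection $X^+\to Y_k$. This gives a linear map $\Psi'$ on $H_1(X^+;\cL_T)$ which vanishes on the classes coming from $q^{-1}(W)\times(1,2)$. Moreover, $\Psi'(\gamma)\ne0$ for some $\gamma\in H_1(X^+(U_4);\cL_T)$.

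The sets $X^\pm(U_j)$ satisfy the hypothesis of Lemma 4.3. Indeed, each component of each of their three pieces is the product of an interval, a sphere or point, and the complement of a compact polyhedron in an open box. So we identify their ordinary and completed homology.

By Proposition 4.1 with $i=1$, the image of $\gamma$ in $\widehat H_1(X(U_7))$ comes from $H_1(X^-(U_7);\cL_T)$. The inclusion $W\cap Q_7\subset Q_7\setminus H$ is a homotopy equivalence. So this image comes from $q^{-1}(W\cap Q_7)\times(-1,0)$. Since $q^{-1}(W)\times I\subset X$, it also comes from a class
\[ \omega\in H_1\bigl(q^{-1}(W\cap Q_7)\times(1,2);\cL_T\bigr). \]

The element $\gamma-\omega$ of $H_1(X^+(U_7);\cL_T)$ vanishes in $\widehat H_1(X(U_7))$. It is therefore the boundary of an element of $\widehat H_2(X(U_7),X^+(U_7))$. By Proposition 4.1 with $i=2$, that element vanishes over $U_8$. Hence $\gamma=\omega$ in $H_1(X^+(U_8);\cL_T)$, and
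\[ \Psi'(\gamma)=\Psi'(\omega)=0. \]
This is a contradiction. \qed

\section{Some problems}

The following questions are not answered by our argument.

\begin{problem}
Let $M$ be a compact connected manifold of dimension at least three. Is there a retraction $r\ne id$ at which $\cR(M)$ is locally path connected?
\end{problem}

Theorem 1.2 gives only a dense set of points at which this property fails.

\begin{problem}
For which compact $2$-dimensional polyhedra $M$ is $\cR(M)$ an ANR?
\end{problem}

Surfaces are covered by \cite{Ca}, and Theorem 1.3 excludes all polyhedra of higher dimension.

\begin{thebibliography}{NSW}

\bibitem[BS]{BS} V. N. Basmanov and A. G. Savchenko, \emph{Hilbert space as the space of retractions of a segment}, Mat. Zametki 42 (1987).

\bibitem[Bi]{Bi} R. H. Bing, \emph{A simple closed curve that pierces no disk}, J. Math. Pures Appl. 35 (1956).

\bibitem[Bo]{Bo} K. Borsuk, \emph{Concerning the set of retractions}, Colloq. Math. 18 (1967).

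\bibitem[Box]{Box} L. Boxer, \emph{Retraction spaces and the homotopy metric}, Topology Appl. 11 (1980).

\bibitem[BZ]{BZ} G. Burde and H. Zieschang, \emph{Knots}, de Gruyter, 1985.

\bibitem[Ca]{Ca} R. Cauty, \emph{L'espace des r\'etractions d'une surface}, Trans. Amer. Math. Soc. 323 (1991).

\bibitem[Ch]{Ch} T. A. Chapman, \emph{The space of retractions of a compact Hilbert cube manifold is an ANR}, Topology Proc. 2 (1977).

\bibitem[Do]{Do} A. Dold, \emph{Lectures on Algebraic Topology}, Springer, 1972.

\bibitem[JM]{JM} D. Johnson and J. J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in: Discrete Groups in Geometry and Analysis, Birkh\"auser, 1987.

\bibitem[Le]{Le} J. P. Levine, \emph{Link invariants via the eta invariant}, Comment. Math. Helv. 69 (1994).

\bibitem[Me]{Me} S. A. Melikhov, \emph{Is every knot isotopic to the unknot?}, arXiv:2406.09365.

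\bibitem[MR]{MR} S. A. Melikhov and D. Repov\v s, \emph{$n$-Quasi-isotopy I. Questions of nilpotence}, J. Knot Theory Ramifications 14 (2005).

\bibitem[vM]{vM} J. van Mill, \emph{The Infinite-Dimensional Topology of Function Spaces}, North-Holland, 2001.

\bibitem[Mo]{Mo} J. M. Montesinos, \emph{Surgery on links and double branched covers of $S^3$}, in: Knots, Groups, and 3-Manifolds, Ann. of Math. Studies 84, 1975.

\bibitem[NSW]{NSW} Nguyen To Nhu, K. Sakai and R. Y. Wong, \emph{Spaces of retractions which are homeomorphic to Hilbert space}, Fund. Math. 136 (1990).

\bibitem[Sa]{Sa} K. Sakai, \emph{The space of retractions of a compact $Q$-manifold is an $\ell^2$-manifold}, Proc. Amer. Math. Soc. 83 (1981).

\bibitem[SW]{SW} K. Sakai and R. Y. Wong, \emph{On infinite-dimensional manifold triples}, Trans. Amer. Math. Soc. 318 (1990).

\bibitem[To]{To} J. L. Tollefson, \emph{Involutions on $S^1\times S^2$ and other 3-manifolds}, Trans. Amer. Math. Soc. 183 (1973).

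\bibitem[We]{We} J. E. West, \emph{Open problems in infinite dimensional topology}, in: Open Problems in Topology, North-Holland, 1990.

\bibitem[Ya]{Ya} T. Yagasaki, \emph{The groups of PL and Lipschitz homeomorphisms of noncompact 2-manifolds}, arXiv:math/0010224.

\end{thebibliography}

\end{document}
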